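\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\prob}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\Reg}{\mathsf{Regret}}
\newcommand{\Was}{\mathsf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\hg}{\widehat g}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Pricing for an Arbitrary Drifting Population:\\
Minimax Regret under Random-Coefficient Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

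\begin{document}
\maketitle

\begin{abstract}
A firm posts prices for a stream of products with $d$-dimensional features and learns only whether each product sells. A buyer's valuation is linear in the features, with coefficients drawn from an unknown distribution that changes over time. We assume nothing about this distribution beyond bounded support. It may have atoms or a continuum of buyer types, and the shape of the demand curve may vary from product to product. Regret is measured against a clairvoyant who knows the current distribution.

Let $V\le T$ be a budget on the total Wasserstein drift of the distribution over $T$ periods. For every $d\ge2$, we show that the minimax regret is
\[
\min\Big\{d^{1/4}T^{3/4}+d^{1/10}V^{1/5}T^{4/5},\ (1+V)^{1/6}T^{5/6}\Big\}
\]
up to powers of $\log T$. The upper bound allows adaptively chosen features, and the lower bound holds for i.i.d.\ features. In particular, the regret exponent for an arbitrary stationary population is exactly $3/4$ in every fixed dimension $d\ge2$. For that problem, the previous upper bound grew linearly with the number of buyer types, and the previous lower bounds had exponent at most $2/3$. Our policy runs a knockout tournament among prices and uses a model of the population of a different size at each level of the tournament.
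\end{abstract}

\section{Introduction}
A firm that sells highly differentiated products, such as ad impressions or short-term rentals, seldom offers the same product twice. To learn from past sales, it needs a model that links valuations to product features. It must also allow for tastes that change, which makes old data less useful. Javanmard~\cite{Jav17} captured both points with the varying-coefficient model
\begin{equation}\label{eq:old}
v_t=\ip{x_t}{\theta_t}+z_t .
\end{equation}
Here $x_t$ is the observed feature vector, $\theta_t$ is an unknown drifting parameter, and the shocks $z_t$ are i.i.d.\ from a known law satisfying a log-concavity condition. He asked how much revenue is lost by not knowing the parameters, and how the firm should set prices.

In model~\eqref{eq:old}, all potential buyers at a given time agree on the worth of each feature. Every demand curve is therefore a translate of a single curve, and this remains so when the law of the shocks is unknown. Actual buyers disagree: some pay for location and others for space. A product that divides opinion has a differently shaped demand curve from one that does not. The standard way to express this is the random-coefficient model
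\begin{equation}\label{eq:model}
v_t=\ip{x_t}{\theta_t},\qquad \theta_t\sim\mu_t ,
\end{equation}
where the distribution $\mu_t$ describes the population at time $t$. We put no parametric, smoothness or shape restriction on $\mu_t$, and take up the two questions of~\cite{Jav17} in this generality:
\begin{quote}
How much revenue must a firm lose when it knows nothing about its buyers except how fast the population drifts? Which policy loses no more than that?
\end{quote}

These questions are open even without drift. The closest work is that of Lykouris, Nietert, Okoroafor, Podimata and Zimmert~\cite{LNOPZ25}, who study~\eqref{eq:model} with a fixed distribution supported on $K$ types. They prove a regret bound of $\tO(K\sqrt{dT})$, which is vacuous for a continuous population. Their lower bound $\Omega(\sqrt{KdT})$ requires $T=\Omega(dK^3)$, so its exponent in $T$ never exceeds $2/3$. That is also the exponent of pricing without features~\cite{KL03}, and of pricing with features and an unknown additive shock~\cite{TGMP24,XW26}. We show that the exponent for an arbitrary population is $3/4$, and we determine how the regret depends on the dimension and on the drift.

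\subsection{Organization of the paper and main contributions}
Section~\ref{sec:model} defines the model and the drift budget $V$. Our results are stated in terms of
\begin{equation}\label{eq:rate}
\Psi(T,d,V)\equiv\min\Big\{d^{1/4}T^{3/4}+d^{1/10}V^{1/5}T^{4/5},\ (1+V)^{1/6}T^{5/6}\Big\}.
\end{equation}
Section~\ref{sec:policy} presents a policy with regret $O(\Psi\log^{5/2}T)$ (Theorem~\ref{thm:upper}), and a lower bound $\Omega(\Psi/\log^5T)$ for all policies (Theorem~\ref{thm:lower}). Section~\ref{sec:ext} treats nonlinear valuations. The two main theorems are proved in Section~\ref{sec:thm} and the main lemmas in Section~\ref{sec:lem}. Three auxiliary lemmas are proved in the appendices. The results concern regret only: the policy is explicit, but its running time is exponential.

The idea behind the upper bound is as follows; we ignore drift and logarithms here. A sample of $\eps^{-2}$ buyers approximates the demand to accuracy $\eps$, and it takes $d\eps^{-2}$ bits to describe. Running a contextual bandit algorithm over all such samples, with $1/\eps$ prices, gives regret $\eps T+\sqrt{dT/\eps^3}$ and hence the exponent $4/5$. This calculation multiplies the number of prices by the size of the model, but the two need not be large at the same time. Two prices at distance $2^{-j}$ can have similar revenues only if few valuations lie between them. As a result, a sample of $2^{-j}\eps^{-2}$ buyers suffices to \emph{compare} them. A knockout tournament among the prices has $2^j$ matches at that distance. At every level, the number of matches times the sample size is then $\eps^{-2}$. The regret becomes $\eps T+\sqrt{dT}/\eps$, with exponent $3/4$.

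\subsection{Related literature}
\noindent{\bf Feature-based dynamic pricing.}
For a fixed parameter and known log-concave shocks, the regret is logarithmic in $T$~\cite{JN19,XW21}. For unknown shocks, the rate $\tO(T^{2/3})$ is known under a Lipschitz condition~\cite{TGMP24}, and without that condition for well-conditioned stochastic features~\cite{XW26}. The same rate is attainable against the best \emph{linear} pricing rule~\cite{XW22}. That benchmark is weaker than ours, because the optimal price under~\eqref{eq:model} need not be linear, or even continuous, in the features. For general smooth demand, the exponent tends to one as $d$ grows~\cite{CG21}. Estimating the distribution of random coefficients from binary choices is an ill-posed problem whose rates also deteriorate with $d$~\cite{GK13}.

\smallskip
\noindent{\bf Pricing in changing environments.}
Keskin and Zeevi~\cite{KZ17} study a drifting linear demand without features. For model~\eqref{eq:old}, the bounds of~\cite{Jav17} were improved by Baby, Xu and Wang~\cite{BXW23}. Recent work obtains near-optimal rates for generalized linear demand~\cite{JZ26}, and for a single noiseless buyer type with a known drift budget~\cite{FR26}. These papers assume that demand belongs to a known parametric family, and their rates are accordingly faster than~\eqref{eq:rate}.

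\smallskip
\noindent{\bf Online learning.}
We build on several known ideas. Approximating a mixture by a sample is Maurey's argument~\cite{Pis81}. Trees over actions appear in~\cite{BL09,MZC20}, and chaining under partial feedback in~\cite{CGGG17}. Our exploration rule adapts inverse gap weighting~\cite{AL99,FR20} to the matches of a tournament. Our forecasts are chosen to neutralize a family of bets, as in defensive forecasting~\cite{VTS05}. Encoding a predictor by the list of its corrections follows~\cite{BPS09}. Randomly perturbed prices are used in~\cite{LNOPZ25}; we use Laplace perturbations for the multiplicative stability familiar from differential privacy~\cite{DMNS06}. The lower bound starts from the equal-revenue construction of~\cite{KL03} and divides time into cycles as in~\cite{KZ17,Jav17}. The main new ingredients are the trade-off between the number of matches and the size of the model, and the construction of populations that hide many independent pricing problems.

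\section{Model}\label{sec:model}
Let $\B$ be the Euclidean unit ball of $\R^d$, and let $T\ge2$. In period $t$, nature chooses a feature vector $x_t\in\B$ and a Borel probability measure $\mu_t$ on $\B$. Both choices may be randomized and may depend on the entire past. The firm observes $x_t$ and posts a price $p_t\ge0$. A buyer $\theta_t\sim\mu_t$ is then drawn, and the firm observes
\[
y_t=\ind(\ip{x_t}{\theta_t}\ge p_t).
\]
It earns $p_ty_t\in[0,1]$. It never observes $\mu_t$ or $\theta_t$. We write $\cF_t$ for the $\sigma$-algebra generated by $(x_t,\mu_t)$ and everything that happened before period $t$.

\subsection{Technical assumptions and notation}
The Wasserstein distance $\Was(\mu,\nu)$ is the minimum of $\E\|\theta-\theta'\|$ over all couplings of $\theta\sim\mu$ and $\theta'\sim\nu$. Apart from boundedness, our only assumption is the drift budget
\begin{equation}\label{eq:budget}
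\E\sum_{t=1}^{T-1}\Was(\mu_t,\mu_{t+1})\le V,\qquad V\in[0,T].
\end{equation}
Up to scaling, model~\eqref{eq:old} with any bounded shock is a special case. One appends a constant feature and treats the shock as its coefficient; the sum in~\eqref{eq:budget} is then the path length of the parameters.

The letters $c$ and $C$ denote positive absolute constants, and $\tO$ hides powers of $\log T$. We write $[n]=\{1,\dots,n\}$, $a_+=\max(a,0)$, and $\Pi_J$ for projection onto a closed interval $J$. For $\eps>0$, set $d_\eps=\min(d,\eps^{-2})$.

\subsection{Benchmark policy and regret minimization}
The expected revenue of price $p$ in period $t$ is $r_t(p)=p\,\mu_t\{\theta:\ip{x_t}{\theta}\ge p\}$. A clairvoyant who knows $\mu_t$ earns $r_t^*=\sup_{p\ge0}r_t(p)$. The regret of a policy is
\[
\Reg(T,d,V)\equiv\sup\ \E\sum_{t=1}^T\big(r_t^*-p_ty_t\big),
\]
where the supremum is over all strategies of nature that satisfy~\eqref{eq:budget}. The policy may be randomized and may depend on $(T,d,V)$.

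\section{Pricing policy}\label{sec:policy}
The policy has one parameter, an integer $L$ with $2\le2^L\le T$. Set
\begin{equation}\label{eq:par}
\eps=2^{-L},\quad \kappa=\frac1{128L},\quad \tau=\kappa\eps,\quad \lambda=\log(8T),\quad
n_j=\Big\lceil\frac{\lambda\,2^{-j}}{\kappa\eps^2}\Big\rceil\quad(0\le j<L).
\end{equation}

\noindent{\bf Base prices.}
Let $\cA=\{0,\eps,\dots,1-\eps\}$. To \emph{play} $a$ means to post $(a+Z)_+$, where $Z$ is a fresh variable with density $e^{-|z|/\eps}/(2\eps)$. For $a,v\in\R$, define
\[
\psi_a(v)=\E\big[(a+Z)_+\,\ind(a+Z\le\min(v,1))\big]\in[0,1].
\]
This function is nondecreasing in $v$. For $v\le1$, it is the expected revenue from playing $a$ to a buyer with valuation $v$. The regret of playing $a$ in period $t$ is therefore
\[
G_t(a)=r_t^*-\E_{\theta\sim\mu_t}\psi_a(\ip{x_t}{\theta})\in[0,1].
\]

\noindent{\bf Scripts.}
A script describes one imaginary buyer whose taste moves over time. Put $\bar d=\min(d,4/\tau^2)$ and $\rho=\tau\sqrt{\bar d}\le2$. Fix a $(\rho/2)$-net $\cN$ of $\B$ with $|\cN|\le(5/\tau)^{\bar d}$. If $\rho=2$, take $\cN=\{0\}$. Otherwise $\bar d=d$, and the volumetric bound $(1+4/\rho)^d$ suffices.

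A script maintains a vector $\omega$, initially $0$. An \emph{instruction} consists of a time stamp $t\in[T]$ and one of the following operations:
\[
\text{a \emph{reset} }\ \omega\leftarrow\omega'\ \text{ with }\omega'\in\cN,
\qquad\text{or a \emph{nudge} }\ \omega\leftarrow\omega\pm\tau x_t .
\]
A \emph{script} $s$ is a list of at most $T(1+\bar d)$ instructions with nondecreasing stamps. In period $t$, it executes the instructions stamped $t$ and then outputs $u_t(s)=\ip{x_t}{\omega}$. Its weight is
\[
\pi(s)=\tfrac12\,(8T)^{-\#\text{nudges}}\,(4T|\cN|)^{-\#\text{resets}} .
\]
The factors of all possible instructions add up to $1/2$, so $\sum_s\pi(s)\le1$.

\smallskip
\noindent{\bf Panels.}
A \emph{panel} of level $j$ is a tuple $\mathbf s=(s_1,\dots,s_{n_j})$ of scripts. Given base prices $a<b$, the panel predicts the difference between their revenues by the set
\begin{gather}
J_{a,b}(\mathbf s)=\big\{z\in[-1,1]:\ \operatorname{dist}(z,[S^-,S^+])\le\eps+\kappa|z|\big\},\label{eq:J}\\
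S^\pm=\frac1{n_j}\sum_{i=1}^{n_j}\Big[\psi_a\big(u_t(s_i)\pm\tau\big)-\psi_b\big(u_t(s_i)\mp\tau\big)\Big].\nonumber
\end{gather}
We have $-1\le S^-\le S^+\le1$, and both maps $z\mapsto z\pm\kappa|z|$ are increasing. Hence $J_{a,b}(\mathbf s)$ is a nonempty closed interval.

\smallskip
\noindent{\bf The tournament.}
For $0\le j<L$, let $\cI_j$ be the partition of $\cA$ into $2^j$ consecutive blocks of equal size. Each block hosts a match between the winners of its two halves. A single price is its own winner.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
{\bf Tournament pricing policy}

\smallskip
Give each panel $\mathbf s$ of each level $j$ the wealth $w_j(\mathbf s)=\prod_i\pi(s_i)$. In period $t$, after observing $x_t$:
\begin{enumerate}
\item For $j=L-1,\dots,0$ and each $I\in\cI_j$, let $a_I<b_I$ be the winners of the halves of $I$. Let the \emph{quote} $z_I$ be the smallest number in $[-1,1]$ for which
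\begin{equation}\label{eq:quote}
\sum_{\mathbf s}w_j(\mathbf s)\,\beta_I(\mathbf s)=0,\qquad\text{where }\ \beta_I(\mathbf s)=\Pi_{J_{a_I,b_I}(\mathbf s)}(z_I)-z_I .
\end{equation}
The winner of $I$ is $a_I$ if $z_I\ge0$, and $b_I$ otherwise.
\item Let $a^\circ$ be the overall winner, and set $\hg(a^\circ)=0$. From the top level down, set
\[
g_I=\hg(\text{loser of }I)=\hg(\text{winner of }I)+|z_I| .
\]
\item Select at most one match to test, choosing $I\in\cI_j$ with probability
\[
q_I=\frac{2^{-j}\eps}{L\eps+g_I}.
\]
If no match is selected, play $a^\circ$.
\item If $I\in\cI_j$ is tested, draw a uniform sign $\sigma$. Play $a_I$ if $\sigma=1$, and $b_I$ otherwise. With $\xi=2\sigma p_ty_t-z_I$, update every panel of level $j$ by
\begin{equation}\label{eq:update}
w_j(\mathbf s)\leftarrow w_j(\mathbf s)\big(1+\beta_I(\mathbf s)\,\xi/18\big).
\end{equation}
\end{enumerate}
\end{minipage}}

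\medskip
The policy is well defined. The sum in~\eqref{eq:quote} is continuous in $z_I$, nonnegative at $-1$ and nonpositive at $1$, so the quote exists. The probabilities $q_I$ add up to at most $1/L$ on each level. Since $|\beta_I|\le2$ and $|\xi|\le3$, wealth stays positive.

One can read $\beta_I(\mathbf s)$ as the panel's bet against the quote. A panel whose interval contains the quote does not bet. This protects an approximately correct panel from losing wealth. A least-squares fit would instead charge it for its approximation error, and the usual regret bound then amplifies that error by the square root of the number of actions~\cite{FR20}.

\subsection{Regret analysis}
\begin{theorem}\label{thm:upper}
For all $d\ge1$, $T\ge2$, $V\in[0,T]$ and $\eps=2^{-L}\in[1/T,1/2]$, the tournament policy satisfies
\begin{equation}\label{eq:upper}
\Reg(T,d,V)\le C\,\eps T\log T+C\Big(\frac{d_\eps}{\eps^3}+\frac{\sqrt{d_\eps}\,V}{\eps^4}\Big)\log^7T .
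\end{equation}
In particular, with $L$ chosen as a function of $(T,d,V)$,
\[
\Reg(T,d,V)\le C\,\Psi(T,d,V)\log^{5/2}T .
\]
\end{theorem}

The proof rests on three lemmas. The first bounds the cost of following one buyer.

\begin{lemma}\label{lem:track}
Let $x_1,\dots,x_T$ and $\vartheta_1,\dots,\vartheta_T$ lie in $\B$, and let $P=\sum_{t<T}\|\vartheta_{t+1}-\vartheta_t\|$. There is a script $s$ such that $|u_t(s)-\ip{x_t}{\vartheta_t}|\le\tau$ for all $t$, and
\[
\log\frac1{\pi(s)}\le H(P)\equiv3\Big(\bar d+\frac{\sqrt{\bar d}\,P}{\tau}\Big)\log\frac{20T}{\tau}.
\]
Its instructions stamped $t$ depend only on $(x_k,\vartheta_k)_{k\le t}$.
\end{lemma}

The second lemma is the heart of the analysis. From here on we add a subscript $t$ to the quantities computed in period $t$ when needed. The quote $z_{t,I}$ estimates the true margin $\Delta_{t,I}=G_t(b_I)-G_t(a_I)$. Define its \emph{excess error} by
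\begin{equation}\label{eq:excess}
e_{t,I}=\Big(|z_{t,I}-\Delta_{t,I}|-3\eps-8\kappa\big(G_t(a_I)+G_t(b_I)\big)\Big)_+ .
\end{equation}

\begin{lemma}\label{lem:pred}
Under~\eqref{eq:budget}, every level $j$ satisfies
\[
\E\sum_{t=1}^T\sum_{I\in\cI_j}q_{t,I}\,e_{t,I}^2\le40\,n_jH(V).
\]
\end{lemma}

The third lemma converts excess errors into regret. It charges level $j$ a factor $2^j$, which cancels the factor $2^{-j}$ in $n_j$.

\begin{lemma}\label{lem:tour}
In every period,
\[
\E[r_t^*-p_ty_t\mid\cF_t]\le15L\eps+3\Phi_t,\qquad
\Phi_t\equiv\frac{2L}{\eps}\sum_{j=0}^{L-1}2^j\sum_{I\in\cI_j}q_{t,I}\,e_{t,I}^2 .
\]
\end{lemma}

\begin{remark}
For $V=0$, the regret is $\tO(d^{1/4}T^{3/4})$ for every population. Up to logarithms, this is smaller than $K\sqrt{dT}$ once the number $K$ of types exceeds $(T/d)^{1/4}$. The second expression in~\eqref{eq:rate} does not involve $d$, so the regret is sublinear even when there are far more features than periods.
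\end{remark}

\subsection{A lower bound on regret}
\begin{theorem}\label{thm:lower}
For all $d\ge2$, $T\ge2$ and $V\in[0,T]$, every policy satisfies
\[
\Reg(T,d,V)\ge c\,\Psi(T,d,V)/\log^5T .
\]
This holds even if the features are i.i.d.\ from a known distribution, the sequence $(\mu_t)$ is fixed in advance, and all features and coefficients are nonnegative.
\end{theorem}

Here is the idea, again without logarithms. When there are no features, nature can hide a revenue gain of size $h$ at one of $1/h$ prices, and the firm needs $h^{-3}$ periods to find it. We build a single population that poses $d_h/h$ independent searches of this kind, one for each feature vector. It takes $d_h/h^4$ periods to solve them. Moreover, nature can replace all the searches by new ones at a drift cost of only $h\sqrt{d_h}$.

\begin{remark}
The budget $V$ enters our policy only through the choice of $L$. When nature is adaptive, some knowledge of $V$ is necessary, much as in bandit problems~\cite{MZ21}. Let the feature vector be constant, and let the valuation be $1$ with probability $q$ and $1/2$ otherwise. Suppose a policy has regret $R$ when $q=1/3$ throughout. It then posts at most $6R$ prices above $1/2$ in expectation. Now let nature draw $q$ uniformly from $\{0,2/3\}$, and redraw it after every price above $1/2$. The firm's observations have the same law as before, and the expected drift is at most $2R$. On average, the clairvoyant earns $7/12$ per period and the firm at most $1/2$. So a policy with $R=\tO(T^{3/4})$ has linear regret at a budget for which $\Psi$ is sublinear. We leave open whether $V$ must be known when $(\mu_t)$ is fixed in advance.
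\end{remark}

\section{Extension to nonlinear models}\label{sec:ext}
Suppose now that $v_t=v(x_t,\theta_t)$ for a known measurable function $v\le1$. The features lie in an arbitrary space, and $\mu_t$ is a distribution on a set $\Theta$.

\begin{theorem}\label{thm:ext}
The tournament policy, with suitable scripts, has the following guarantees.
\begin{enumerate}
\item[(a)] Let $|\Theta|=N\ge2$, and measure drift in total variation distance. Then the regret is $\tO\big(((1+V)\log N)^{1/4}\,T^{3/4}\big)$.
\item[(b)] Let $\Theta$ be a compact subset of a ball of radius $R\ge1$ in $\R^d$, and let $v(x,\cdot)$ be $1$-Lipschitz. Then the regret is $O\big(d^{1/4}T^{3/4}+(dV)^{1/5}T^{4/5}\big)$, up to powers of $\log(RT)$.
\end{enumerate}
\end{theorem}

With $R=\sqrt d$, part (b) also covers the normalization $\Theta\subseteq[0,1]^d$ of~\cite{LNOPZ25}.

\begin{proof}
The upper bound uses linearity only through Lemma~\ref{lem:track}. Let a script now be a list of at most $T$ resets to points of a finite set $\cN\subseteq\Theta$. It outputs $v(x_t,\omega)$, starts from an arbitrary point of $\cN$, and has weight $\frac12(2T|\cN|)^{-\#\text{resets}}$.

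In case (a), take $\cN=\Theta$, and reset in period $1$ and at every change of type. Total variation is the Wasserstein distance of the discrete metric. For that metric, Lemma~\ref{lem:track} holds with $H(P)=\log2+(1+P)\log(2TN)$.

In case (b), take a $(\tau/2)$-net with $|\cN|\le(1+4R/\tau)^d$. Reset to the nearest net point in period $1$ and whenever $\|\omega-\vartheta_t\|>\tau$. The path travels at least $\tau/2$ between resets, so Lemma~\ref{lem:track} holds with $H(P)=\log2+(1+2P/\tau)\log(2T|\cN|)$.

In both cases, insert $H(V)$ into~\eqref{eq:master} below and optimize over $\eps$.
\end{proof}

\section{Proof of main theorems}\label{sec:thm}
\subsection{Proof of Theorem~\ref{thm:upper}}
By~\eqref{eq:par}, we have $2^jn_j\le256L\lambda/\eps^2$ on every level. Summing Lemma~\ref{lem:tour} over $t$ and applying Lemma~\ref{lem:pred} gives
\begin{equation}\label{eq:master}
\Reg(T,d,V)\le15L\eps T+\frac{240L}{\eps}\sum_{j=0}^{L-1}2^jn_jH(V)
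\le15L\eps T+\frac{CL^3\lambda\,H(V)}{\eps^3}.
\end{equation}
Since $\tau=\eps/(128L)$, we have $\bar d\le CL^2d_\eps$ and $\sqrt{\bar d}/\tau\le CL^2\sqrt{d_\eps}/\eps$. Each of $L$, $\lambda$ and $\log(20T/\tau)$ is at most $C\log T$. This proves~\eqref{eq:upper}.

For the second claim, let $\Lambda=(\log_2T)^{3/2}\ge1$ and $\eps_0=\Lambda\Psi/T\ge T^{-1/4}$. If $\eps_0>1/2$, the trivial bound $T$ suffices. Otherwise choose $\eps=2^{-L}\in[\eps_0,2\eps_0)$. Whichever expression attains the minimum in~\eqref{eq:rate},
\[
\frac{d_\eps}{\eps^3}+\frac{\sqrt{d_\eps}V}{\eps^4}
\le\min\Big\{\frac d{\eps^3}+\frac{\sqrt d\,V}{\eps^4},\ \frac{1+V}{\eps^5}\Big\}\le\frac{2\Psi}{\Lambda^3}.
\]
Both terms of~\eqref{eq:upper} are then at most $C\Psi\log^{5/2}T$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
The following lemma supplies the populations for one cycle.

\begin{lemma}\label{lem:hard}
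There is an absolute constant $\ell_0\ge3$ with the following property. Let $d\ge2$, let $\ell\ge\ell_0$ be an integer, and put $h=2^{-\ell}$. There are a distribution of features and a finitely supported prior on populations, all on nonnegative vectors in $\B$, such that:
\begin{enumerate}
\item[(i)] any two of the populations are within Wasserstein distance $h\sqrt{d_h}$;
\item[(ii)] if one population is drawn from the prior and kept for $m\le\ell d_h/h^4$ periods with i.i.d.\ features, then every policy has expected regret at least $c\,mh/\ell^5$.
\end{enumerate}
\end{lemma}

Note that $T^{-1/4}\le\Psi/T\le2$. Choose $h=2^{-\ell}\in\big(c_0\Psi/(2T),\,c_0\Psi/T\big]$, where $c_0=2^{-\ell_0-1}$. Then $\ell_0\le\ell\le C\log T$. We claim that
\begin{equation}\label{eq:len}
T\le\frac{2d_h}{h^4}\max\Big\{1,\frac{V}{h\sqrt{d_h}}\Big\}.
\end{equation}
If $d_h=d$, this follows from $h\le\Psi/(2T)\le\max\{(d/T)^{1/4},(\sqrt d\,V/T)^{1/5}\}$. If $d_h=h^{-2}$, it follows from $h\le((1+V)/T)^{1/6}$.

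Split the horizon as evenly as possible into $\min\{T,\,1+\lfloor V/(h\sqrt{d_h})\rfloor\}$ cycles. By~\eqref{eq:len}, each cycle has length at most $2d_h/h^4+1\le\ell d_h/h^4$. Draw an independent population from the prior for each cycle. By (i), the total drift is at most $V$.

Earlier cycles are independent of the current population, so they act only as internal randomness of the policy. Hence (ii) applies to every cycle, and the expected regret is at least $cTh/\ell^5\ge c'\Psi/\log^5T$. Some fixed sequence of populations has regret at least this average. \qed

\section{Proof of main lemmas}\label{sec:lem}
We need three properties of the perturbed prices. They are proved in Appendix~\ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
For all $a\in\R$, $v\le1$ and $\delta\ge0$:
\begin{enumerate}
\item[(i)] $\psi_{a+\delta}(v)\le\psi_a(v-\delta)+\delta$ and $\psi_a(v+\delta)\le\psi_{a-\delta}(v)+\delta$;
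\item[(ii)] $e^{-\delta/\eps}G_t(a)\le G_t(a\pm\delta)\le e^{\delta/\eps}G_t(a)$;
\item[(iii)] $\min_{a'\in\cA}G_t(a')\le3L\eps$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:pred}}
Fix the level $j$ and write $n=n_j$. We exhibit a panel whose wealth grows whenever the quotes have excess error. Total wealth cannot grow, so these errors are bounded.

\smallskip
\noindent{\bf Step 1: a random panel.}
Given the whole interaction, draw $n$ independent Markov paths $(\vartheta^i_t)_{t\le T}$. Each starts from $\mu_1$, and its step from $t$ to $t+1$ follows an optimal coupling of $\mu_t$ and $\mu_{t+1}$. Optimal couplings can be selected measurably in their marginals~\cite[Corollary 5.22]{Vil09}. We may therefore realize $\vartheta^i_t$ as a function of $\mu_1,\dots,\mu_t$ and an auxiliary random array $U$ that is independent of the interaction. Given $\cF_t$, the vectors $\vartheta_t^1,\dots,\vartheta_t^n$ are i.i.d.\ with law $\mu_t$. Each path has expected length at most $V$.

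Let $\mathbf s^*$ be the panel formed by the scripts that Lemma~\ref{lem:track} assigns to these paths. Since $H$ is affine and nondecreasing, its initial wealth $w^{\rm init}$ satisfies
\begin{equation}\label{eq:init}
\E\log(1/w^{\rm init})\le nH(V).
\end{equation}
The panel $\mathbf s^*$ depends on the future, but its outputs in period $t$ are measurable with respect to $\cG_t=\cF_t\vee\sigma(U)$. By the independence of $U$, the random choices made in period $t$ by the firm and the buyer have the same law given $\cG_t$ as given $\cF_t$.

\smallskip
\noindent{\bf Step 2: its intervals contain the true margins.}
Fix $t$ and $I\in\cI_j$, and condition on $\cF_t$. This fixes $a=a_I$, $b=b_I$, $z=z_I$ and $\Delta=\Delta_{t,I}$. Put
\[
v_i=\ip{x_t}{\vartheta^i_t},\qquad f=\psi_a-\psi_b,\qquad S=\frac1n\sum_{i=1}^nf(v_i).
\]
Then $\E f(v_i)=\Delta$. The outputs of the scripts are within $\tau$ of the $v_i$, so $S^-\le S\le S^+$.

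Since $0<b-a\le2^{-j}$, Lemma~\ref{lem:smooth}(i) and monotonicity give $0\le f(v_i)+2^{-j}\le2$. This yields the key variance bound
\[
\operatorname{Var}f(v_i)\le\E\big(f(v_i)+2^{-j}\big)^2\le2\big(|\Delta|+2^{-j}\big).
\]
By Bernstein's inequality, outside an event of probability at most $2e^{-\lambda}=1/(4T)$,
\begin{align}
|S-\Delta|&\le2\sqrt{\frac{(|\Delta|+2^{-j})\lambda}{n}}+\frac{4\lambda}{3n}\nonumber\\
&\le\kappa|\Delta|+\frac{\lambda}{\kappa n}+2\sqrt{\frac{2^{-j}\lambda}{n}}+\frac{4\lambda}{3n}
\ \le\ \kappa|\Delta|+\eps .\label{eq:bern}
\end{align}
The last step uses $\lambda/n\le2^j\kappa\eps^2\le\kappa\eps/2$ and $\kappa\le1/128$. When~\eqref{eq:bern} holds, $\Delta$ belongs to $J\equiv J_{a,b}(\mathbf s^*)$.

\smallskip
\noindent{\bf Step 3: its intervals are short.}
Let $\bar G=G_t(a)+G_t(b)$, so that $|\Delta|\le\bar G$. By monotonicity,
\[
S^+-S^-\le\frac1n\sum_{i=1}^n\ \sum_{a'\in\{a,b\}}\big[\psi_{a'}(v_i+2\tau)-\psi_{a'}(v_i-2\tau)\big].
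\]
Parts (i) and (ii) of Lemma~\ref{lem:smooth}, together with $e^{2\kappa}-e^{-2\kappa}\le5\kappa$, give
\[
\E[S^+-S^-\mid\cF_t]\le8\tau+\sum_{a'\in\{a,b\}}\big[G_t(a'+2\tau)-G_t(a'-2\tau)\big]\le8\kappa\eps+5\kappa\bar G .
\]
Let $\beta=\beta_I(\mathbf s^*)$ and $z'=z+\beta\in J$. When~\eqref{eq:bern} holds, definition~\eqref{eq:J} and $|z'|\le|\Delta|+|z'-\Delta|$ imply
\[
(1-\kappa)|z'-\Delta|\le(S^+-S^-)+2\eps+2\kappa\bar G .
\]
Otherwise $|z'-\Delta|\le2$. Since $1/T\le\eps$, we obtain
\[
\E\big[|z'-\Delta|\,\big|\,\cF_t\big]\le\frac{(2+8\kappa)\eps+7\kappa\bar G}{1-\kappa}+\frac\eps2\le3\eps+8\kappa\bar G .
\]
Now $|z-\Delta|\le|\beta|+|z'-\Delta|$, and the left side is $\cF_t$-measurable. Hence $e_{t,I}\le\E[|\beta|\mid\cF_t]$, and so
\begin{equation}\label{eq:ebeta}
e_{t,I}^2\le\E[\beta^2\mid\cF_t].
\end{equation}

\noindent{\bf Step 4: its wealth grows.}
Given $\cG_t$ and that $I$ is tested, the variable $\xi$ has mean $\Delta-z$. If $\Delta\in J$, then $\beta(\Delta-z')\ge0$, because $z'$ is the projection of $z$ onto $J$. In all cases, therefore,
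\[
\beta(\Delta-z)=\beta^2+\beta(\Delta-z')\ge\beta^2-4\,\ind(\Delta\notin J).
\]
We have $\log(1+y)\ge y-y^2$ for $|y|\le1/3$, and $\xi^2\le9$. Thus
\[
\E\big[\log(1+\beta\xi/18)\,\big|\,\cG_t,\ I\text{ tested}\big]
\ge\frac{\beta(\Delta-z)}{18}-\frac{\beta^2}{36}\ge\frac{\beta^2}{36}-\frac29\,\ind(\Delta\notin J).
\]
By~\eqref{eq:quote}, the update~\eqref{eq:update} preserves the total wealth of level $j$. That total is at most one, so the final wealth of $\mathbf s^*$ is at most one on every sample path. Multiply the last display by $q_{t,I}$, sum over $t$ and $I\in\cI_j$, and take expectations. By~\eqref{eq:init}, \eqref{eq:ebeta} and Step 2,
\[
\frac1{36}\,\E\sum_{t=1}^T\sum_{I\in\cI_j}q_{t,I}\,e_{t,I}^2\le nH(V)+\frac29\cdot T\cdot\frac1{4T}.
\]
The lemma follows because $nH(V)\ge1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:tour}}
Drop the index $t$, and write $\gamma=L\eps$ and $G^\circ=G(a^\circ)$. Any $a\in\cA$ is joined to the overall winner by a chain $a=a_0,a_1,\dots,a_m=a^\circ$, where $a_i$ beats $a_{i-1}$ in a match $I_i$. These matches lie on distinct levels, so $m\le L$. Also $g_{I_i}=\hg(a_{i-1})\le\hg(a)$. Let $\cE=\sum_i|z_{I_i}-\Delta_{I_i}|$ be the total error along the chain.

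The estimate $\hg(a_{i-1})-\hg(a_i)=|z_{I_i}|$ differs from $G(a_{i-1})-G(a_i)$ by at most $|z_{I_i}-\Delta_{I_i}|$. Summing along the chain gives
\begin{equation}\label{eq:tel}
|G(a_i)-G^\circ-\hg(a_i)|\le\cE\qquad(0\le i\le m).
\end{equation}
In particular, $G(a_i)\le G^\circ+\hg(a)+\cE$ for every $i$. For $I\in\cI_j$, the AM--GM inequality gives
\[
e_I\le\frac{\gamma+g_I}{8L}+\frac{2L\,e_I^2}{\gamma+g_I}=\frac{\gamma+g_I}{8L}+\frac{2L}{\eps}\,2^jq_Ie_I^2 .
\]
Hence $\sum_ie_{I_i}\le(\gamma+\hg(a))/8+\Phi$. By definition~\eqref{eq:excess} and $16\kappa L=1/8$,
\[
\cE\le3\gamma+\frac{G^\circ+\hg(a)+\cE}{8}+\frac{\gamma+\hg(a)}8+\Phi .
\]
Rearranging, we get
\begin{equation}\label{eq:E}
7\cE\le25\gamma+G^\circ+2\hg(a)+8\Phi .
\end{equation}

First take $a$ to minimize $G$ over $\cA$. By~\eqref{eq:tel} and Lemma~\ref{lem:smooth}(iii), $G^\circ+\hg(a)\le3\gamma+\cE$. With~\eqref{eq:E}, this gives $6G^\circ\le46\gamma+8\Phi$, so $G^\circ\le8\gamma+4\Phi/3$. For an arbitrary $a\in\cA$, \eqref{eq:tel} and~\eqref{eq:E} now give
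\[
G(a)\le\frac{8G^\circ+9\hg(a)+25\gamma+8\Phi}{7}\le13\gamma+2\hg(a)+3\Phi .
\]
Finally, both contestants of a match $I$ have $\hg\le g_I$. The mean of $\hg$ at the base price played is therefore at most $\sum_Iq_Ig_I\le\gamma$. Averaging the last display completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:hard}}
We use a testing bound, proved in Appendix~\ref{app:test}. It concerns $n$ products. In each period one of them is offered, chosen independently and uniformly.

\begin{lemma}\label{lem:test}
Let $B_1,\dots,B_K$ be disjoint sets of prices, with $K\ge2$. For $\bk=(k_1,\dots,k_n)\in[K]^n$, let product $i$ sell at price $p$ with probability
\[
D_{\bk}(i,p)=D_0(i,p)+\sum_{l=1}^n\phi_{l,k_l}(i,p),
\]
where $D_0$ takes values in $[0,1]$. Assume:
\begin{enumerate}
\item[(a)] $\sum_l\max_k|\phi_{l,k}(i,p)|\le1/8$, and $D_0(i,p)\in[1/4,3/4]$ wherever this sum is nonzero;
\item[(b)] $\sum_i\sup_p\sum_k\phi_{l,k}(i,p)^2\le\eta^2$ for every $l$;
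\item[(c)] under $D_{\bk}$, every price outside $B_{k_i}$ earns at least $\Gamma$ less than the optimal revenue of product $i$.
\end{enumerate}
If $\bk$ is uniform and $m\le nK/(80\eta^2)$, then every policy has expected regret at least $m\Gamma/4$ over $m$ periods.
\end{lemma}

Set $A=\ell^{-3}$. Throughout, $\ell$ exceeds a sufficiently large absolute constant. We construct a probability measure $\nu_0$ and signed measures $\nu_{\bk}$ of total mass one, whose demands are $D_0$ and $D_{\bk}$. We then verify three facts:
\begin{itemize}
\item Lemma~\ref{lem:test} applies, with $\Gamma\ge h/(16\ell^4)$ and $nK/(80\eta^2)\ge\ell d_h/h^4$, and all expected revenues lie in $[0,2]$.
\item For uniform $\bk$, the measure $\nu_{\bk}$ is nonnegative with probability at least $1-h^2$.
\item The measure $\nu_0$ and the nonnegative $\nu_{\bk}$ form a set of Wasserstein diameter at most $h\sqrt{d_h}$.
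\end{itemize}
These facts imply the lemma. Let the prior draw a uniform $\bk$, and use $\nu_{\bk}$ if it is nonnegative and $\nu_0$ otherwise. The expected regret is at least $m\Gamma/4-2h^2m\ge m\Gamma/8$. It remains to shrink the features and coefficients so that they lie in $\B$. In both cases below, this reduces Wasserstein distances and divides prices and regret by at most $C\sqrt\ell$. Unused coordinates are set to zero.

\medskip
\noindent{\bf Case 1: $d_h\le2\ell$.}
We use only two coordinates, $\theta=(X,Y)$. Under $\nu_0$, let $X\in[1,4]$ satisfy $\prob(X\ge y)=1/y$ for $y\in[1,4]$, and let $Y/X$ be independent of $X$ and uniform on $[0,1]$. On the rectangle $Q=(1,4)\times(0,1)$, the density of $\nu_0$ is $X^{-3}\ge1/64$. Set
\[
n=\Big\lfloor\frac1{64\ell h}\Big\rfloor,\quad K=\frac1{2h},\quad \alpha_i=\frac i{2n},\quad
a_k=\frac52+(2k-1)h,\quad B_k=(a_k-h,a_k+h).
\]
Product $i$ has feature vector $(1,\alpha_i)$. The sets $B_k$ are disjoint subsets of $[5/2,7/2]$. Dividing the coefficients by $6$ and the features by $2$ puts them in $\B$.

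Conditioning on $Y/X$ shows that $pD_0(i,p)\le1+\alpha_i/2$ for all $p$, with equality on $[2,4]$. In particular, $D_0\in[1/4,5/8]$ on $[2,4]$. We obtain $\nu_{\bk}$ by adding to $\nu_0$, for each $l\in[n]$, the signed density
\[
A\,\operatorname{sign}(X+\alpha_lY-a_{k_l})\ \ind\big(X+\alpha_lY\in B_{k_l},\ 0<Y<1\big).
\]
This density has integral zero and is supported on a strip inside $Q$. Integrating first over $X$ shows that its effect on demand is $\phi_{l,k_l}$, where
\[
\phi_{l,k}(i,p)=A\int_0^1\big(h-|p-a_k-(\alpha_i-\alpha_l)y|\big)_+\,dy .
\]

\emph{The hypotheses of Lemma~\ref{lem:test}.} The function $\phi_{l,k}(i,\cdot)$ is nonnegative and vanishes outside $[2,4]$. The tents $(h-|\cdot-a_k|)_+$ are positive on disjoint sets, so $\sum_k\phi_{l,k}(i,p)\le Ah$. Each tent has area $h^2$, so $\phi_{l,k}(i,p)\le Ah^2/|\alpha_i-\alpha_l|$ for $i\ne l$. Moreover, for every $i$,
\[
\sum_{l\ne i}\frac{h}{|\alpha_i-\alpha_l|}\le4nh(1+\log n)\le\frac18 .
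\]
These bounds give (a), and they give (b) with $\eta^2=2A^2h^2$. For product $i$, the price $a_{k_i}$ earns at least $1+\alpha_i/2+5Ah/2$. A price outside $B_{k_i}$ earns at most $1+\alpha_i/2+4\cdot Ah/8$. Thus (c) holds with $\Gamma=2Ah$, and all revenues are at most $2$. Finally, $nK/(80\eta^2)\ge c\ell^5/h^4\ge\ell d_h/h^4$.

\emph{Nonnegativity.} It suffices that no point of $Q$ lies in $M_0=\lfloor\ell^3/64\rfloor$ or more strips. Cover $Q$ by $3/h^2$ squares of side $h$. On each square, $X+\alpha_lY$ varies by at most $3h/2$, so strip $l$ meets the square for at most two values of $k_l$. The $k_l$ are independent, and $2n\le K$. Hence some square meets $M_0$ strips with probability at most
\[
\frac3{h^2}\binom n{M_0}\Big(\frac2K\Big)^{M_0}\le\frac{3}{h^2M_0!}\le h^2 .
\]

\emph{Diameter.} Each added density moves mass $Ah$ by distance $h$. By Kantorovich duality, $\Was(\nu_{\bk},\nu_0)\le nAh^2\le h/2$ whenever $\nu_{\bk}$ is nonnegative.

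\medskip
\noindent{\bf Case 2: $d_h\ge2\ell+1$.}
Set
\[
M=\Big\lfloor\frac{d_h-1}{2\ell}\Big\rfloor\ge\frac{d_h}{4\ell},\qquad
K=\Big\lfloor\frac1{2(\ell+1)h}\Big\rfloor\ge\frac1{4\ell h},
\]
and let $a_k=\frac12+(k-1)(\ell+1)h$ and $B_k=[a_k,a_k+\ell h]$. The sets $B_k$ are disjoint subsets of $[1/2,1)$. Coefficient vectors have the form
\[
\theta=(X,h\zeta^1,\dots,h\zeta^M),\qquad X\in[0,1],\quad\zeta^b\in\{0,1\}^{2\ell}.
\]
Fix a family $\mathcal S$ of $K$ distinct $\ell$-element subsets of $[2\ell]$; one exists because $\binom{2\ell}{\ell}\ge2^\ell\ge K$. There are $n=MK$ products, indexed by $(b,S)\in[M]\times\mathcal S$. The feature vector of $(b,S)$ has ones in the first coordinate and in the positions $S$ of block $b$, and zeros elsewhere. Its valuation is $X+h\zeta^b(S)$, where $\zeta(S)=\sum_{u\in S}\zeta_u$. Dividing the coefficients by $2$ and the features by $\sqrt{\ell+1}$ puts them in $\B$.

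Consider the law on the grid $\{\frac14,\frac14+h,\dots,1\}$ that gives mass $1/(4p)$ to $[p,1]$ at each grid point $p$. It gives mass at least $h/4$ to every grid point. We define $\nu_0$ so that the valuation of every product has this law. For each $k\in[K]$, it contains a \emph{cluster} of mass $h/4$, in which $X=a_k$ and all bits are independent and uniform. The clusters contribute the same measure to the valuation of every product, and this measure is at most $h/4$ at each grid point. The rest of $\nu_0$ has all bits equal to zero, with $X$ distributed so as to supply the missing mass. Thus $pD_0(i,p)\le1/4$ for all $p$, with equality on the grid. Also $D_0\in[1/4,1/2]$ on $[1/2,1]$.

Choose $j_0\in[\ell]$ to maximize $\binom{\ell-1}{j_0-1}$, and let $\chi_S(\zeta)=(-1)^{\zeta(S)-j_0}$. The measure $\nu_{\bk}$ differs from $\nu_0$ only in the bits of the clusters. In cluster $k$, their density with respect to the uniform law is
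\[
\prod_{b=1}^M\Big(1+A\sum_{S\in\mathcal S:\ k_{(b,S)}=k}\chi_S(\zeta^b)\Big).
\]

\emph{The hypotheses of Lemma~\ref{lem:test}.} Each factor has mean one, so only block $b$ affects product $(b,S)$. If $S'\in\mathcal S$ differs from $S$, it contains a position outside $S$, so $\chi_{S'}$ is orthogonal to every function of $\zeta(S)$. Hence $\phi_{l,k}(i,\cdot)=0$ for $l\ne i$. For $i=(b,S)$ and uniform $\zeta$,
\[
\phi_{i,k}(i,p)=\frac{Ah}4\,\E\big[\chi_S(\zeta)\,\ind(a_k+h\zeta(S)\ge p)\big].
\]
This vanishes outside $B_k$ and is at most $Ah/4$ in absolute value. So (a) holds, and (b) holds with $\eta=Ah/4$. At the grid point $p=a_k+j_0h$, it equals
\[
\frac{Ah}{4}\,2^{-\ell}\sum_{u=j_0}^\ell(-1)^{u-j_0}\binom\ell u
=\frac{Ah}4\,2^{-\ell}\binom{\ell-1}{j_0-1}\ge\frac{Ah}{8\ell}.
\]
Thus (c) holds with $\Gamma=Ah/(16\ell)$, and all revenues are at most $1$. Finally, $nK/(80\eta^2)\ge c\ell^3d_h/h^4\ge\ell d_h/h^4$.

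\emph{Nonnegativity.} It suffices that, for every $(b,k)$, fewer than $\ell^3$ sets $S$ have $k_{(b,S)}=k$. Each of these counts is binomial with parameters $K$ and $1/K$. The failure probability is at most $MK/(\ell^3)!\le h^{-3}/(\ell^3)!\le h^2$.

\emph{Diameter.} Any two of the populations can be coupled so that $X$ agrees. The remaining coordinates then differ by at most $h\sqrt{2\ell M}\le h\sqrt{d_h}$ in norm. \qed

\appendix
\section{Proof of Lemma~\ref{lem:track}}
In period $t$, the script proceeds as follows. If $\|\omega-\vartheta_t\|>\rho$, it resets to the point of $\cN$ nearest to $\vartheta_t$. Then, as long as $|\ip{x_t}{\vartheta_t-\omega}|>\tau$, it nudges with the sign of $\ip{x_t}{\vartheta_t-\omega}$.

As in the analysis of the perceptron, a nudge lowers $\|\omega-\vartheta_t\|^2$ by at least $2\tau^2-\tau^2\|x_t\|^2\ge\tau^2$. So a period contains at most $\rho^2/\tau^2=\bar d$ nudges, and it ends with an output of the required accuracy.

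Consider the potential $\min(\rho,\|\omega-\vartheta_t\|)$. It is nonnegative and starts at no more than $\rho$. The moves of $\vartheta_t$ raise it by at most $P$ in total. A reset lowers it by at least $\rho/2$, and a nudge lowers it by at least $\tau^2/(2\rho)=\rho/(2\bar d)$. Therefore
\[
\bar d\cdot\#\text{resets}+\#\text{nudges}\le\frac{2\bar d}{\rho}(\rho+P)=2\bar d+\frac{2\sqrt{\bar d}\,P}{\tau}.
\]
A nudge adds at most $\log(20T/\tau)$ to $\log(1/\pi(s))$, and a reset adds at most $\bar d\log(20T/\tau)$. Adding $\log2$ for the leading factor of $\pi$ gives the claim. \qed

\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
(i) Since $(y+\delta)_+\le y_++\delta$ and $v\le1$,
\begin{align*}
\psi_{a+\delta}(v)&=\E[(a+\delta+Z)_+\,\ind(a+Z\le v-\delta)]\le\psi_a(v-\delta)+\delta,\\
\psi_a(v+\delta)&\le\E[(a+Z)_+\,\ind(a-\delta+Z\le v)]\le\psi_{a-\delta}(v)+\delta .
\end{align*}

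\noindent(ii) We have $G_t(a)=(2\eps)^{-1}\int\big(r_t^*-r_t(p_+)\big)e^{-|p-a|/\eps}\,dp$. The integrand is nonnegative. Shifting $a$ by $\delta$ changes it by a factor between $e^{-\delta/\eps}$ and $e^{\delta/\eps}$.

\smallskip
\noindent(iii) It suffices to find, for each $p\in[0,1]$, a base price that earns at least $r_t(p)-3L\eps$. If $p<L\eps$, any base price will do. Otherwise, take $a\in\cA$ with $p-(L+1)\eps<a\le p-L\eps$. When $Z\le L\eps$, the posted price is at most $p$, so it sells with probability at least $r_t(p)/p$. Since $\prob(Z>L\eps)=e^{-L}/2\le\eps/2$ and $\E(-Z)_+=\eps/2$,
\[
\E[(a+Z)_+\,\ind(Z\le L\eps)]\ge a-\eps\ge p-3L\eps .
\]
Multiplying by $r_t(p)/p\le1$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}
Fix $l$ and all coordinates of $\bk$ other than $k_l$. Let $P_k$ be the law of the observed history when $k_l=k$. Let $P_0$ be its law when the term $\phi_{l,k_l}$ is deleted from the demand.

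By (a), the two sale probabilities lie in $[1/8,7/8]$ wherever they differ. On that range, the Kullback--Leibler divergence between two Bernoulli laws is at most $10$ times the squared difference of their means. Each product is offered with probability $1/n$, so the chain rule and (b) give
\[
\frac1K\sum_{k=1}^K{\rm KL}(P_0\,\|\,P_k)\le\frac{10}K\,\E_{P_0}\sum_{t=1}^m\sum_{k=1}^K\phi_{l,k}(i_t,p_t)^2\le\frac{10m\eta^2}{nK}\le\frac18 ,
\]
where $i_t$ is the product offered in period $t$. By the inequalities of Pinsker and Jensen, the total variation distance between $P_0$ and $P_k$ is at most $1/4$ on average over $k$.

Let $N_k=\sum_{t\le m}\prob(p_t\in B_k\mid\text{history before }t,\ i_t=l)$. This is a function of the history that is determined by the policy alone, and $\sum_kN_k\le m$. Hence
\[
\frac1K\sum_{k=1}^K\E_{P_k}N_k\le\frac mK+\frac m4\le\frac{3m}4 .
\]
By (c), the regret incurred on product $l$ under $P_k$ is at least $(\Gamma/n)(m-\E_{P_k}N_k)$. Its average over $k$ is thus at least $m\Gamma/(4n)$. Averaging over the other coordinates and summing over $l$ proves the lemma. \qed

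\end{document}
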